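\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\1}{\mathbf 1}
\newcommand{\B}{\mathcal B}
\newcommand{\dist}{\operatorname{dist}}

\title[Critical well-posedness for a qDNLS system]{Critical well-posedness for a system of quadratic derivative nonlinear Schr\"odinger equations in two and three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Colin--Colin system of quadratic derivative Schr\"odinger equations. Apart from three exceptional relations among the coefficients, we prove local well-posedness and small data scattering at the scaling critical regularity. This holds in $L^2(\R^2)$ for radial data, and in $H^{1/2}(\R^3)$ without any symmetry. We also treat radial data for the exceptional coefficients. Combined with earlier work, this determines for all coefficients the exact Sobolev range in which the flow map is smooth near the origin, for radial data in $\R^2$ and $\R^3$ and for general data in $\R^3$.
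\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the Cauchy problem
\begin{equation}\label{sys}
\begin{cases}
(i\p_t+\alpha\Delta)u=-(\nabla\cdot w)v,\\
(i\p_t+\beta\Delta)v=-(\nabla\cdot\overline w)u,\\
(i\p_t+\gamma\Delta)w=\nabla(u\cdot\overline v),\\
(u,v,w)|_{t=0}=(u_0,v_0,w_0)\in H^s(\R^d),
\end{cases}
\end{equation}
for $\C^d$-valued functions of $t>0$ and $x\in\R^d$, with $\alpha,\beta,\gamma\in\R\setminus\{0\}$. M.~Colin and T.~Colin \cite{CC} proposed it to describe the interaction of a laser with a plasma. The scaling $A\mapsto\lambda^{-1}A(\lambda^{-2}t,\lambda^{-1}x)$ gives the critical exponent $s_c=\frac d2-1$. Set
\[
\theta:=\beta\gamma-\alpha\beta-\alpha\gamma,\qquad
\nu:=(\alpha-\gamma)(\beta+\gamma),\qquad \kappa:=(\alpha-\beta)\nu .
\]
Observe that $\kappa=0$ forces $\theta<0$.

We begin with earlier work for $d=2,3$. Hirayama \cite{Hi} obtained well-posedness for $s\ge s_c$ when $\theta>0$, and for $s\ge1$ when $\theta\le0$ and $\kappa\ne0$. He also showed that the flow map is not $C^2$ if $\theta=0$ and $s<1$, if $\theta<0$ and $s<\frac12$, or if $\nu=0$. For $\theta<0$ and $\kappa\neq0$, Hirayama and Kinoshita \cite{HK} reached $s\ge\frac12$ in $\R^2$ and $s>\frac12$ in $\R^3$. Hirayama, Kinoshita and Okamoto \cite{HKO21} covered $\alpha=\beta$, $\nu\neq0$ in subcritical spaces. These papers leave open the critical space $H^{1/2}(\R^3)$ for $\theta<0$. When $\alpha=\gamma$ and $\beta+\gamma\ne0$, energy methods give well-posedness at higher regularity \cite{HKO22,Ak}. When $\beta+\gamma=0$, Kondo and Okamoto \cite{KO} found arbitrarily small data in $H^s$, $s>\frac d2+1$, for which no solution exists.

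The radial problem was introduced by Hirayama, Kinoshita and Okamoto \cite{HKO20}. There $w=\nabla W$, and $W$ and the components of $u,v$ are radial. We use the equivalent unknown $z=|\nabla|W$, which has the same $H^s$ norm as $w$. The system becomes
\begin{equation}\label{rad}
\begin{cases}
(i\p_t+\alpha\Delta)u=(|\nabla|z)v,\\
(i\p_t+\beta\Delta)v=(|\nabla|\overline z)u,\\
(i\p_t+\gamma\Delta)z=|\nabla|(u\cdot\overline v),\\
(u,v,z)|_{t=0}=(u_0,v_0,z_0)\in H^s_{\rm rad}(\R^d).
\end{cases}
\end{equation}
The main theorem of \cite{HKO20} assumes $\kappa\ne0$ and $\theta\le0$. In $\R^2$ it gives local well-posedness for $s>0$ if $\theta<0$. If $\theta=0$ it does so for $s\ge\frac12$, and the flow map is shown not to be $C^2$ below that exponent. In $\R^3$ it gives local well-posedness and small data scattering for $s\ge\frac12$.

Our first result attains the critical exponent in $\R^2$, removes the radial assumption in $\R^3$, and allows $\alpha=\beta$. It is new for $\theta<0$.

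\begin{thm}\label{T1}
Assume $\theta\ne0$ and $\nu\ne0$.\\
{\rm(i)} If $d=2$ and $s\ge0$, then \eqref{rad} is locally well-posed in $H^s_{\rm rad}(\R^2)$.\\
{\rm(ii)} If $d=3$ and $s\ge\frac12$, then \eqref{sys} is locally well-posed in $H^s(\R^3)$.\\
{\rm(iii)} In both cases, if the $\dot H^{s_c}$ norm of the data is small enough, the solution is global and scatters in $H^s$.
\end{thm}

Here well-posedness means existence and uniqueness for the integral equation in the space $X^s_T\subset C([0,T];H^s)$ of Section~3, with real analytic dependence on the data. If $s>s_c$, the time $T$ depends only on the $H^s$ norm of the data.

The next result needs no condition on the coefficients. In particular, the non-existence found in \cite{KO} does not occur for small radial data in $\R^3$.

\begin{thm}\label{T2}
Let $d=3$ and $s>\frac12$. For all nonzero $\alpha,\beta,\gamma$ and all sufficiently small data in $H^s_{\rm rad}(\R^3)$, the system \eqref{rad} has a global solution. It depends analytically on the data and scatters in $H^s$.
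\end{thm}

These ranges cannot be enlarged by an iteration argument.

\begin{thm}\label{T3}
Let $d\in\{2,3\}$ and $T>0$. The flow map of \eqref{rad}, from $H^s_{\rm rad}$ to $C([0,T];H^s)$, is not $C^2$ at the origin in each of the following cases:
{\rm(a)} $s<s_c$; {\rm(b)} $\nu=0$, $d=2$, $s\in\R$; {\rm(c)} $\nu=0$, $d=3$, $s=\frac12$.
\end{thm}

Together with the quoted results of \cite{Hi,HKO20}, we obtain a complete list.

\begin{cor}
For $s$ in the range shown in Table~\ref{tab}, the flow map is analytic near the origin for some $T>0$. For every other $s$ it is not $C^2$ at the origin.
\end{cor}

\begin{table}[h]
\begin{tabular}{|c|c|c|c|}
\hline
 & radial, $d=2$ & radial, $d=3$ & general, $d=3$\\ \hline
$\theta\ne0$, $\nu\ne0$ & $s\ge0$ & $s\ge1/2$ & $s\ge1/2$\\ \hline
$\theta=0$ & $s\ge1/2$ \cite{HKO20} & $s\ge1/2$ \cite{HKO20} & $s\ge1$ \cite{Hi}\\ \hline
$\nu=0$ & none & $s>1/2$ & none \cite{Hi}\\ \hline
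\end{tabular}
\caption{The exact range for a smooth flow map}\label{tab}
\end{table}

\begin{rem}
We do not treat large data when $\nu=0$. Nor do we decide whether a merely continuous flow map exists outside these ranges.
\end{rem}

\begin{rem}
For $\theta<0$ there are resonant interactions with collinear frequencies. The angular decomposition of \cite{BHHT}, as used in \cite{HK,HKO20}, gives the same bound at each dyadic angle, and hence loses a logarithm. The main task is to sum over these scales.

In $\R^2$ we compare the interaction with a transport model, a time-dependent version of the bilinear fractional integral of Kenig and Stein \cite{KS}. In $\R^3$ we use a Whitney decomposition, in the spirit of \cite{TVV}, for a parabolic metric. The three frequencies then lie in three separated cells, and this makes the sum telescope.

On each triple of cells we apply the restriction theorems of Bejenaru \cite{Be} and of Candy and Herr \cite{CH}. Bilinear restriction estimates were used for resonant interactions in \cite{CH}. Bejenaru, Borges and Chan \cite{BBC} have recently transferred the trilinear restriction estimate to adapted spaces and applied it to a quadratic Schr\"odinger equation in $\R^3$. Lemma~\ref{local}(a) rests on the same idea, for which we claim no priority. No result of \cite{BBC} is used below.
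\end{rem}

\noindent{\bf Notation.} The letters $N,L$ denote elements of $2^\Z$. We fix an even $\psi\in C_c^\infty(\{\frac12<|t|<2\})$ with $\sum_N\psi(t/N)=1$ for $t\ne0$, and put $P_N=\psi(|\nabla|/N)$. The symbol of $e^{it\sigma\Delta}$ is $e^{-it\sigma|\xi|^2}$. For $\xi\in\R^3$ we write $\xi=(\xi^{(1)},\xi')\in\R\times\R^2$. Implicit constants may depend on $\alpha,\beta,\gamma$ and $s$.

Section~2 contains the trilinear estimate behind Theorem~\ref{T1}. Theorems~\ref{T1} and~\ref{T2} are proved in Section~3, and Theorem~\ref{T3} in Section~4.

\section{Trilinear estimates}
Put $(\sigma_1,\sigma_2,\sigma_3):=(-\alpha,\beta,\gamma)$ and $\Phi:=\sum_j\sigma_j|\xi_j|^2$. Then
\[
\theta=\sigma_1\sigma_2+\sigma_2\sigma_3+\sigma_3\sigma_1,\qquad \nu=-(\sigma_1+\sigma_3)(\sigma_2+\sigma_3).
\]
Throughout this section, $\theta\ne0$, $\nu\ne0$, $d\in\{2,3\}$, and \emph{functions on $\R^2$ are radial}.

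\medskip\noindent{\bf Definition} (cf.\ \cite{KT,HHK}){\bf.} The space $V^2_\sigma$ on a time interval consists of those $u$ for which $g(t)=e^{-it\sigma\Delta}u(t)$ is right continuous in $L^2$ and
\[
\|u\|_{V^2_\sigma}:=\sup_t\|g(t)\|_2+\sup_{t_0<\dots<t_n}\Big(\sum_i\|g(t_i)-g(t_{i-1})\|_2^2\Big)^{1/2}<\infty .
\]

\begin{prop}\label{key}
There is $\e>0$ with the following property. If $0<T<\infty$ and $u_j\in V^2_{\sigma_j}$ has frequencies in $\{N_j/2\le|\xi|\le2N_j\}$, then
\begin{equation}\label{keyest}
N_3\Big|\int_0^T\!\!\int_{\R^d}u_1u_2u_3\,dx\,dt\Big|\lesssim
N_{\min}^{s_c}\Big(\frac{N_{\min}}{N_{\max}}\Big)^{\e}\prod_{j=1}^3\|u_j\|_{V^2_{\sigma_j}} .
\end{equation}
\end{prop}

A \emph{step solution} is a finite sum $u=\sum_i\1_{I_i}(t)e^{it\sigma\Delta}f_i$, where the $I_i$ are disjoint bounded intervals of the form $[a,b)$. We write
\[
[u]_p:=\Big(\sum_i\|f_i\|_2^p\Big)^{1/p},\qquad
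M_\eta:=\prod_{j=1}^3[u_j]_2^{1-\eta}[u_j]_3^\eta\quad(0\le\eta\le1).
\]
The quantity $M_\eta$ is nonincreasing in $\eta$. Below, $\eta$ denotes a positive constant which may decrease from line to line.

It suffices to prove \eqref{keyest} for step solutions, with $M_\eta$ in place of the product of norms. To see this, we follow \cite{KT}. Let $\|u\|_{V^2_\sigma}=1$, and freeze $g$ until it has moved by $2^{-n}$. This approximates $g$ within $2^{-n}$ by a step function with $O(4^n)$ steps. Taking successive differences, we get $u=\sum_{n\ge0}u^{(n)}$ uniformly in $L^2$, with $[u^{(n)}]_2\lesssim1$ and $[u^{(n)}]_3\lesssim2^{-n/3}$. Fourier supports and radial symmetry are preserved, and the resulting triple series converges.

From now on the $u_j$ are step solutions, and $\Lambda:=\iint u_1u_2u_3\,dx\,dt$. We write $\Lambda_m$ for the form obtained by inserting a symbol $m$ on $\{\xi_1+\xi_2+\xi_3=0\}$. By taking a geometric mean, for $A\ge1$ and $a'<a$ we have
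\begin{equation}\label{mean}
X\lesssim A^{-a}M_0\ \text{ and }\ X\lesssim A^CM_\eta
\quad\Longrightarrow\quad X\lesssim A^{-a'}M_{\eta'},
\end{equation}
where $\eta'>0$ depends only on $a,a',C,\eta$.

\subsection{The estimates for high modulation}
Fix a Schwartz function $k$ with $\int k=1$ whose Fourier transform is supported in $(-\frac13,\frac13)$. Put
\[
Qu(t):=\int Lk(L\tau)e^{i\tau\sigma\Delta}u(t-\tau)\,d\tau .
\]
Thus $Qu$ is an average of step solutions with the same $f_i$ and translated intervals.

\begin{lemm}\label{mod}
For $1\le q<\infty$ we have $\|(1-Q)u\|_{L^q_tL^2_x}\lesssim L^{-1/q}[u]_q$. If $|\Phi|\ge L$ on the support of $m\prod_j\widehat u_j(t,\xi_j)$ for all choices of the steps, then $\Lambda_m$ is a sum of three terms. In each of them one factor is $(1-Q)u_j$, and each of the others is $u_k$ or $Qu_k$.
\end{lemm}
\begin{proof}
The first claim follows from $\|g-g(\cdot-\tau)\|_{L^q_tL^2_x}^q\lesssim|\tau|[u]_q^q$. The second follows because $\Lambda_m(Qu_1,Qu_2,Qu_3)=0$, by the Fourier supports in time.
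\end{proof}

At frequencies $|\xi|\sim1$ we have $\|e^{it\sigma\Delta}f\|_{L^3_tL^4_x}\lesssim\|f\|_2$. For $d=3$ this follows from the Strichartz and Bernstein inequalities. For $d=2$ it is the radial estimate of \cite{GW}, which holds in $L^q_tL^r_x$ when $q\geq2$ and $\frac2q+\frac3r<\frac32$. Hence, under the hypothesis of Lemma~\ref{mod},
\begin{equation}\label{H1}
|\Lambda|\lesssim L^{-1/3}N^CM_1\qquad\text{if }1\lesssim|\xi_j|\lesssim N .
\end{equation}
The same bound holds for $\Lambda_{\psi(\Phi/L)}$ with no hypothesis on $\Phi$. Indeed, $\psi(\Phi/L)$ is an average of symbols $e^{-i\tau\Phi}$, and these only replace each $f_i$ by $e^{i\tau\sigma_j\Delta}f_i$.

Next, suppose that the product of any two free solutions with the given Fourier supports, projected to the frequencies that interact with the third, has $L^2_{t,x}$ norm at most $B\|f\|_2\|\tilde f\|_2$. Square summing over the steps, Lemma~\ref{mod} with $q=2$ gives
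\begin{equation}\label{H2}
|\Lambda|\lesssim L^{-1/2}BM_0 .
\end{equation}

\subsection{The estimates for low modulation in $\R^2$}
We start with two facts that are used in both dimensions. The first is known from refinements of Strichartz estimates; see \cite{BV}.

\begin{lemm}\label{dyadic}
For $1\le p<2$ and $H\in L^2(\R)$,
\[
\sum_{I\ \mathrm{dyadic}}\big(|I|^{\frac12-\frac1p}\|H\|_{L^p(I)}\big)^3\lesssim\|H\|_2^3 .
\]
\end{lemm}
\begin{proof}
Let $H\ge0$ and $\|H\|_2=1$. On each $I$, split $H$ at the height $|I|^{-1/2}$. By H\"older's inequality, the lower parts contribute at most
$\sum_I|I|^{1/2}\int_IH^3\1_{H\le|I|^{-1/2}}\lesssim\int H^2$.
Since $\ell^p\subset\ell^3$, the upper parts contribute at most the power $3/p$ of
$\sum_I|I|^{p/2-1}\int_IH^p\1_{H>|I|^{-1/2}}\lesssim\int H^2$.
\end{proof}

\begin{lemm}\label{speeds}
Let $\rho_j\in\R\setminus\{0\}$ satisfy $\sum\rho_j=\sum\sigma_j\rho_j^2=0$. Then the three numbers $\sigma_j\rho_j$ are distinct.
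\end{lemm}
\begin{proof}
Suppose $\sigma_1\rho_1=\sigma_2\rho_2=c$. Then $0=\sum\sigma_j\rho_j^2=\rho_3(\sigma_3\rho_3-c)$, so $\sigma_3\rho_3=c$. This gives $0=\sum\rho_j=c\theta/(\sigma_1\sigma_2\sigma_3)$, a contradiction.
\end{proof}

The transport model is the following inequality.

\begin{lemm}\label{model}
Let $c_1,c_2,c_3$ be distinct and nonzero. Let $G_j(t,y)=\sum_i\1_{I_{j,i}}(t)G_{j,i}(y)$, where the intervals are disjoint for each $j$. Then
\[
\iint_{\R^2}|r|^{-1/2}\prod_{j=1}^3|G_j(t,t-c_jr)|\,dr\,dt\lesssim\prod_{j=1}^3\Big(\sum_i\|G_{j,i}\|_2^{9/4}\Big)^{4/9}.
\]
\end{lemm}
\begin{proof}
As $J$ runs over all dyadic intervals, the sets $\Omega_J=J\times\{|J|\le|r|<2|J|\}$ partition $\{r\ne0\}$. On $\Omega_J$, each $y_j=t-c_jr$ lies in a fixed dilate $\tilde J$ of $J$. Let $A_j(y)=\1_{\tilde J}(y)\|G_j(\cdot,y)\|_{L^9(J)}$. By H\"older's inequality,
\[
\int_{\Omega_J}\prod_j|G_j(t,y_j)|\le\prod_j\big\|G_j(t,y_j)A_j(y_j)^{-4/5}\big\|_{L^9(\Omega_J)}
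\Big(\iint\prod_jA_j(y_j)^{6/5}\,dr\,dt\Big)^{2/3}.
\]
Each $L^9$ norm is $\lesssim(\int A_j^{9/5})^{1/9}$. Since the $c_j$ are distinct, Young's inequality bounds the last integral by $C\prod_j\|A_j^{6/5}\|_{3/2}$. So the left side is $\lesssim\prod_j\|A_j\|_{9/5}$. Moreover,
\[
\|A_j\|_{9/5}\le\Big(\sum_i|I_{j,i}\cap J|^{\frac15}\|G_{j,i}\|_{L^{9/5}(\tilde J)}^{9/5}\Big)^{\frac59}
\le|J|^{\frac19}\Big(\sum_i\|G_{j,i}\|_{L^{9/5}(\tilde J)}^{9/4}\Big)^{\frac49}.
\]
Including the weight $|r|^{-1/2}$, the contribution of $\Omega_J$ is therefore
\[
\lesssim\prod_j\Big(\sum_i\big(|J|^{\frac12-\frac59}\|G_{j,i}\|_{L^{9/5}(\tilde J)}\big)^{9/4}\Big)^{4/9}.
\]
We sum in $J$ by H\"older's inequality in $\ell^3$, Minkowski's inequality ($3\ge\frac94$), and Lemma~\ref{dyadic}.
\end{proof}

For $d=2$ write $\widehat u_j(t,\xi)=e^{-it\sigma_j|\xi|^2}g_j(t,|\xi|^2)$. For a kernel $\mathcal K$ put
\[
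\Lambda[\mathcal K]:=\int_\R\int_{\R_+^3}e^{-it\Phi}\mathcal K(\lambda)\prod_jg_j(t,\lambda_j)\,d\lambda\,dt,\qquad\Phi=\sum_j\sigma_j\lambda_j .
\]
In polar coordinates, replace the angle between $\xi_1$ and $\xi_2$ by $\lambda_3=|\xi_1+\xi_2|^2$. This gives
\begin{equation}\label{heron}
\Lambda=c\,\Lambda[D_+^{-1/2}],\qquad D:=2\sum_{j<k}\lambda_j\lambda_k-\sum_j\lambda_j^2=4|\xi_1\wedge\xi_2|^2 .
\end{equation}
Here $x_+^{-1/2}$ means $0$ for $x\le0$.

\begin{prop}\label{diag2}
If $d=2$ and all frequencies are $\sim1$, then $|\Lambda|\lesssim M_\eta$.
\end{prop}
\begin{proof}
By compactness we may assume that $\lambda$ is confined to an arbitrarily small cube around a given point $\lambda^0$. Smooth factors in the kernel can then be discarded: expand them in a Fourier series, and absorb the exponentials into the $g_j$.

Let $\ell=\sum l_j\lambda_j$ be a linear form for which the numbers $c_j=l_j/\sigma_j$ are distinct and nonzero. The Fourier transform of $x_+^{-1/2}$ is $O(|r|^{-1/2})$. Apply Lemma~\ref{model} to $G_j(t,y)=\int e^{-i\sigma_j\lambda y}g_j(t,\lambda)\,d\lambda$, and use $[u]_{9/4}\le[u]_2^{2/3}[u]_3^{1/3}$. We obtain
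\begin{equation}\label{flat}
|\Lambda[\ell_+^{-1/2}]|\lesssim M_{1/3}.
\end{equation}
If $D(\lambda^0)>0$, we choose such an $\ell$ with $\ell(\lambda^0)>0$, and \eqref{flat} suffices. If $D(\lambda^0)<0$, the kernel vanishes. If $\Phi(\lambda^0)\ne0$, we use \eqref{H1}.

It remains to treat $D(\lambda^0)=\Phi(\lambda^0)=0$. Then $\lambda_j^0=\rho_j^2$, with $\rho_j$ as in Lemma~\ref{speeds}. Take $\ell=\nabla D(\lambda^0)\cdot\lambda$. Its coefficients are $l_j=-4\rho_1\rho_2\rho_3/\rho_j$, so the $c_j$ are distinct and nonzero. The forms $\ell$ and $\Phi$ are independent and vanish at $\lambda^0$. Use them as two of three linear coordinates. Since the quadratic form $D$ vanishes at $\lambda^0$ with differential $\ell$, we find
\[
D=n\ell+c_0\Phi^2,\qquad n\text{ linear},\quad n(\lambda^0)=1 .
\]
In view of \eqref{flat}, it is enough to estimate $\sum_{L\lesssim1}\Lambda[E_L]$, where
\[
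E_L:=\psi(\Phi/L)\big\{(\ell+c_0\Phi^2/n)_+^{-1/2}-\ell_+^{-1/2}\big\}.
\]
The first term in the braces is $n^{1/2}D_+^{-1/2}$. Treating the two terms separately, by \eqref{H1} and \eqref{flat}, we get
\begin{equation}\label{E1}
|\Lambda[E_L]|\lesssim L^{-1/3}M_{1/3}.
\end{equation}

For a second bound, let $\{j,k,l\}=\{1,2,3\}$. Consider a line on which either $(\lambda_k,\lambda_l)$ or $(\lambda_j,\Phi)$ is constant. Because the $c_j$ are distinct and nonzero, $\ell$ is a coordinate on the line. In our small cube, the derivative of $\ell+c_0\Phi^2/n$ with respect to $\ell$ lies in $[\frac12,2]$. So the part $|\ell|\le CL^2$ contributes $O(L)$ to the integral of $|E_L|$ over the line. On the remaining part, $|E_L|\lesssim L^2|\ell|^{-3/2}$. Thus $\int|E_L|\lesssim L$ on each such line.

For time-independent $g_k,g_l$, apply Plancherel's theorem in $t$, and then the Cauchy--Schwarz inequality on the lines of the second kind. This gives
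\begin{align*}
\Big\|\iint e^{-it\Phi}E_Lg_kg_l\,d\lambda_k\,d\lambda_l\Big\|_{L^2_{t,\lambda_j}}^2
&\lesssim L\int|E_L||g_k|^2|g_l|^2\,d\lambda\\
&\lesssim L^2\|g_k\|_2^2\|g_l\|_2^2 .
\end{align*}
As in \eqref{H2}, Lemma~\ref{mod} now yields $|\Lambda[E_L]|\lesssim L^{1/2}M_0$. Combining this with \eqref{E1} by \eqref{mean}, we get $|\Lambda[E_L]|\lesssim L^{1/4}M_\eta$, which is summable.
\end{proof}

\subsection{The estimates for low modulation in $\R^3$}
For a phase $\phi_j$ on a ball in $\R^3$, write $S_j(t)=e^{-it\phi_j(-i\nabla)}$. We quote two restriction theorems. The first is the case $n=4$, $k=3$ of the main theorem of \cite{Be}, written for graphs.

\begin{thm}[\cite{Be}]\label{tri}
Let $\phi_1,\phi_2,\phi_3$ be smooth on a ball, with bounded derivatives. For $\zeta_1,\zeta_2,\zeta_3$ in the ball, put
\[
b=(\nabla\phi_1(\zeta_1)-\nabla\phi_3(\zeta_3))\times(\nabla\phi_2(\zeta_2)-\nabla\phi_3(\zeta_3)).
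\]
Suppose that $|b\cdot\nabla^2\phi_l(\zeta_l)b|$ is bounded below, for $l=1,2,3$. Then for $p>\frac{14}{15}$ and $\widehat f_j$ supported in the ball,
$\|\prod_jS_j(t)f_j\|_{L^p(\R^4)}\lesssim\prod_j\|f_j\|_2$.
\end{thm}

\begin{thm}[{\cite[Theorem 1.1 and Lemma 2.1]{CH}}]\label{bi}
Let $\phi_1,\phi_2$ be smooth on $B(0,2r)$, with $|\nabla\phi_1(\zeta)-\nabla\phi_2(\tilde\zeta)|\ge A_1>0$. For $\{j,k\}=\{1,2\}$ and $\zeta_0\in\R^3$, suppose that
\[
|(\nabla\phi_j(\zeta)-\nabla\phi_j(\tilde\zeta))\cdot(\zeta-\tilde\zeta)|\ge A_2|\zeta-\tilde\zeta|^2,\qquad A_2>0,
\]
whenever $\zeta,\tilde\zeta$ lie on one level set of $\phi_j-\phi_k(\cdot-\zeta_0)$. Let $r$ be small in terms of $A_1,A_2$ and the second derivatives, and let $p>\frac32$. Then
$\|U_1U_2\|_{L^p(\R^4)}\le C\|U_1\|_{V^2}\|U_2\|_{V^2}$
for frequencies in $B(0,r)$, where the norms are adapted to $S_1,S_2$. The constant depends only on $p,r,A_1,A_2$ and bounds for finitely many derivatives of the phases.
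\end{thm}

After rescaling, we shall meet the phases
\begin{equation}\label{phases}
\phi_j(\zeta)=\tau_j+a_j\cdot\zeta+\sigma_j\big(h^2(\zeta^{(1)})^2+|\zeta'|^2\big),\qquad0\le h\le1 .
\end{equation}
For a step solution $U=\sum_i\1_{I_i}S_j(t)f_i$, put
\[
Y(U):=\Big(\sum_i\|S_j(t)f_i\|_{L^4(\R^4)}^4\Big)^{1/4}.
\]
Use the Hausdorff--Young inequality in the first variable and the $L^4$ Strichartz estimate in the other two. This shows that
\begin{equation}\label{slab}
Y(U)\lesssim\lambda^{1/4}[U]_4\quad\text{if $\zeta^{(1)}$ is confined to an interval of length $\lambda$.}
\end{equation}

\begin{lemm}\label{local}
Let $0<c<1$. There are $r,\eta>0$ such that, uniformly over the phases \eqref{phases} with $|a_j|\le1/c$,
\[
\Big|\iint U_1U_2U_3\Big|\lesssim\prod_j[U_j]_2^{1-\eta}Y(U_j)^\eta
\]
for step solutions with frequencies in $B(0,r)$, provided that one of the following holds:\\
{\rm(a)} the vector $b=(a_1-a_3)\times(a_2-a_3)$ satisfies $|b'|\ge c$;\\
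{\rm(b)} $|\tau_1+\tau_2+\tau_3|\ge c$, and $|a_j^{(1)}-a_k^{(1)}|\ge c$ for $j\ne k$.
\end{lemm}
\begin{proof}
(a) We may take $\tau_j=0$. For small $r$, Theorem~\ref{tri} applies on $B(0,4r)$. Fix $p\in(\frac{14}{15},1)$.

We first check that the constant on $B(0,r)$ is uniform in the parameters. Otherwise the best constants $C_n$ tend to infinity along phases $\phi_j^n$ with $(a^n,h_n)\to(a,h)$. Let $\phi_j$ be the limiting phases. If $h>0$, a common dilation of $\zeta^{(1)}$ and small translations turn $\phi^n_j$ into $\phi_j$ plus a constant. This contradicts Theorem~\ref{tri}.

If $h=0$, pass to a subsequence with $C_n\ge2^{n^2}$ and $|a^n-a|+h_n\le2^{-n^2}$. By subdivision, there are triples of balls of radius $4^{-n}$ on which the best constants still tend to infinity. Translate these balls parallel to the first axis, so that their centres have first coordinate $2^{-n}$. Such translations change $\phi_j$ only by constants. For all large $n$, add to $\phi_j$ the translated difference $\phi_j^n-\phi_j$, smoothly cut off to the doubled ball. The doubled balls are disjoint, and the sum is smooth and small in $C^2$. The resulting phases satisfy the hypothesis of Theorem~\ref{tri} but not its conclusion. This proves the uniformity.

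We have $|U_j|\le(\sum_i|S_j(t)f_{j,i}|^2)^{1/2}$. Khintchine's inequality, with three independent families of signs, therefore gives $\|U_1U_2U_3\|_p\lesssim\prod_j[U_j]_2$. Also $\|U_1U_2U_3\|_{4/3}\le\prod_jY(U_j)$. Interpolating by H\"older's inequality gives the claim.

(b) Let $\zeta,\tilde\zeta$ lie on a level set as in Theorem~\ref{bi}. Then $(a_j-a_k)\cdot(\zeta-\tilde\zeta)=O(r|\zeta-\tilde\zeta|)$. For small $r$ this implies $|\zeta-\tilde\zeta|\lesssim|\zeta'-\tilde\zeta'|$. Hence Theorem~\ref{bi} applies uniformly to each pair of phases.

Since $|\sum\phi_j(\zeta_j)|\ge c/2$, we can use Lemma~\ref{mod}, with $Q$ adapted to these phases and $L\sim1$. Let $U^\flat$ denote $U$ or $QU$. Then
\begin{align*}
\|U_k^\flat U_l^\flat\|_{8/5}&\lesssim[U_k]_2[U_l]_2,&\|U_k^\flat U_l^\flat\|_2&\lesssim Y(U_k)Y(U_l),\\
\|(1-Q)U_j\|_2&\lesssim[U_j]_2,&\|(1-Q)U_j\|_4&\lesssim Y(U_j).
\end{align*}
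Interpolate to place the product in $L^{7/4}$ and the remaining factor in $L^{7/3}$. Each $Y(U_j)$ then carries a positive power. As $Y(U)\lesssim[U]_2$, we can lower these powers to a common $\eta$.
\end{proof}

To verify (a) we shall use the identity
\begin{equation}\label{cross}
(\sigma_1x_1-\sigma_3x_3)\times(\sigma_2x_2-\sigma_3x_3)=\theta\,x_1\times x_2\qquad(x_1+x_2+x_3=0).
\end{equation}

\begin{prop}\label{diag3}
If $d=3$ and all frequencies are $\sim1$, then $|\Lambda|\lesssim M_\eta$.
\end{prop}
\begin{proof}
By compactness we may work in an arbitrarily small neighbourhood of a point $(\xi_j^0)$ with $\sum\xi_j^0=0$. If $\Phi\ne0$ there, we use \eqref{H1}. If $\xi_1^0\times\xi_2^0\ne0$, we rotate this vector to be orthogonal to $e_1$. Then \eqref{cross}, Lemma~\ref{local}(a) with $h=1$, and \eqref{slab} give the claim. So let $\xi_j^0=\rho_j\omega^0$, where $|\omega^0|=1$ and the $\rho_j$ are as in Lemma~\ref{speeds}.

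\smallskip\noindent\underline{Step 1: Whitney decomposition.}
Put $p_j=\xi_j/\rho_j$, which is close to $\omega^0$. We use the metric
\[
\dist(p,\tilde p):=|p-\tilde p|+\big||p|-|\tilde p|\big|^{1/2}.
\]
If $\sum\xi_j=0$, there is a small vector $q$ with
\[
p_1-p_3=\rho_2q,\qquad p_2-p_3=-\rho_1q,\qquad p_1-p_2=-\rho_3q .
\]
A direct computation gives
\begin{gather*}
\Phi=2\rho_1\rho_2(\sigma_1\rho_1-\sigma_2\rho_2)\,p_3\cdot q+O(|q|^2),\qquad
\xi_1\times\xi_2=\rho_1\rho_2\rho_3\,p_3\times q .
\end{gather*}
Using Lemma~\ref{speeds} and $|q|\sim|p_3\cdot q|+|p_3\times q|$, we conclude that for all $j\ne k$
\begin{equation}\label{metric}
\dist(p_j,p_k)\sim|q|+|p_3\cdot q|^{1/2}\sim|\xi_1\times\xi_2|+|\Phi|^{1/2}.
\end{equation}

For dyadic $\delta$, a \emph{$\delta$-cell} is a set $B=\{p:|p|\in I,\ p/|p|\in\Sigma\}$. Here $I$ is a dyadic interval of length $\delta^2$, and $\Sigma$ is a dyadic square of side $\delta$ in a fixed chart of the sphere. The cells are nested and have diameter $O(\delta)$ in our metric.

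Fix a large constant $K$. To $p_1\ne p_2$ assign the largest $\delta$ for which their $\delta$-cells are at distance at least $K\delta$. This partitions the off-diagonal pairs into products $B_1\times B_2$. Decompose $p_3$ into cells $B_3$ of the same size. Keep only the triples $(B_1,B_2,B_3)$ that contain a point with $\sum\xi_j=0$. By \eqref{metric}, \emph{all three} mutual distances in a triple are $\sim K\delta$, with constants independent of $K$. Each cell occurs in $O_K(1)$ triples. Let $u_{j,B}$ be the part of $u_j$ with frequencies in $\rho_jB$.

\smallskip\noindent\underline{Step 2: A single triple.}
Put $h=K\delta$. Choose a point $(\xi_j^*)$ of the triple with $\sum\xi_j^*=0$, and rotate so that $\xi_3^*$ is parallel to $e_1$. Then $|(\xi_j^*)'|\lesssim h$. On $B_j$, the variables $p'$, $|p|$ and $p^{(1)}$ vary by $O(\delta)$, $O(\delta^2)$ and $O(\delta h)$ respectively. Hence the points of $\rho_jB_j$ have the form
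\[
\xi=\xi_j^*+(h^2\zeta^{(1)},h\zeta'),\qquad|\zeta|\lesssim1/K .
\]
In these coordinates $\sigma_j|\xi|^2=h^2\phi_j(\zeta)$, with $\phi_j$ as in \eqref{phases} and
\[
\tau_j=h^{-2}\sigma_j|\xi_j^*|^2,\qquad a_j=2\sigma_j\big((\xi_j^*)^{(1)},h^{-1}(\xi_j^*)'\big).
\]
The $a_j$ are bounded, and their first components are separated by Lemma~\ref{speeds}. By \eqref{cross}, $b=4\theta h^{-1}\xi_1^*\times\xi_2^*$, which is orthogonal to $e_1$. Thus \eqref{metric} says that $|b'|+|\sum\tau_j|^{1/2}\sim1$. So (a) or (b) of Lemma~\ref{local} holds, with $c$ independent of $K$. We now fix $K$ so large that $|\zeta|<r$.

Write $u_{j,B_j}(t,x)=e^{ix\cdot\xi_j^*}h^2U_j(h^2t,h^2x^{(1)},hx')$. This preserves the $L^2_x$ norms and the trilinear integral, and $Y(U_j)=h^{-1/2}Y(u_{j,B_j})$. Therefore the triple contributes
\[
\lesssim\prod_j[u_{j,B_j}]_2^{1-\eta}\big(\delta^{-1/2}Y(u_{j,B_j})\big)^\eta .
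\]
By H\"older's inequality, the proposition follows from the two bounds
\begin{gather}
\sum_{\rm triples}\prod_j[u_{j,B_j}]_2\lesssim\prod_j[u_j]_2,\label{sum1}\\
\sum_\delta\sum_{\delta\text{-cells }B}\big(\delta^{-1/2}Y(u_{j,B})\big)^3\lesssim[u_j]_3^3 .\label{sum2}
\end{gather}

\smallskip\noindent\underline{Step 3: Proof of \eqref{sum1}.}
Normalize $[u_j]_2=1$. The formula $\mu(B)=\sum_j[u_{j,B}]_2^2$ defines a measure of total mass $3$. Let $F(x,R)$ be the $\mu$-measure of the open ball of radius $R$ about $x$, in our metric.

For a given triple, the $\delta$-neighbourhoods $B_j^+$ of the cells are disjoint. Suppose, say, that $B_1^+$ has the largest measure of the three. Then
\[
\prod_j\mu(B_j)^{1/2}\le\mu(B_1^+)^{1/2}\mu(B_2\cup B_3).
\]
Let $K'$ be a large fixed power of $2$. For $x\in B_2\cup B_3$ we have
\[
F(x,\delta)\le\mu(B_1^+),\qquad F(x,K'\delta)\ge F(x,\delta)+\mu(B_1^+).
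\]
Consequently
\[
(\sqrt2-1)\mu(B_1^+)^{1/2}\le F(x,K'\delta)^{1/2}-F(x,\delta)^{1/2}.
\]
Each $x$ belongs to $O(1)$ triples of each size. Hence the left side of \eqref{sum1} is
\[
\lesssim\int\sum_\delta\big(F(x,K'\delta)^{1/2}-F(x,\delta)^{1/2}\big)\,d\mu(x)\lesssim1,
\]
because the inner sum telescopes.

\smallskip\noindent\underline{Step 4: Proof of \eqref{sum2}.}
Since $\ell^3\subset\ell^4$, it is enough to consider one free solution $e^{it\sigma_j\Delta}f$. Let $H_\Sigma(R)$ be the $L^2(\Sigma)$ norm of $\omega\mapsto\widehat f(\rho_jR\omega)$. Let $H(R)$ be the norm over the whole sphere, so that $\|H\|_2\sim\|f\|_2$.

Apply the Hausdorff--Young inequality in $t$, Minkowski's inequality, and the Stein--Tomas estimate from $L^2(S^2)$ to $L^4(\R^3)$. For the cell $B$ given by $I$ and $\Sigma$, we get
\[
\delta^{-1/2}\|e^{it\sigma_j\Delta}f_B\|_{L^4(\R^4)}\lesssim|I|^{-1/4}\|H_\Sigma\|_{L^{4/3}(I)} .
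\]
By Minkowski's inequality, $\sum_\Sigma\|H_\Sigma\|_{L^{4/3}(I)}^2\le\|H\|_{L^{4/3}(I)}^2$. So \eqref{sum2} follows from $\ell^2\subset\ell^3$ and Lemma~\ref{dyadic} with $p=\frac43$.
\end{proof}

\subsection{Proof of Proposition~\ref{key}}
By scaling, let $N_{\min}=1$, and put $N=N_{\max}$. The two largest frequencies are comparable, since otherwise $\Lambda=0$. If $N\lesssim1$, we apply Propositions~\ref{diag2} and~\ref{diag3}. So let $N\gg1$.

\smallskip\noindent\underline{Case 1: The two high frequencies $\xi_j,\xi_k$ have $\sigma_j+\sigma_k\ne0$.}

Here $|\Phi|\sim N^2$. Any two of the group velocities $2\sigma_l\xi_l$ differ by $\sim N$, and one of the three frequencies is $O(1)$. The standard bilinear Strichartz estimate (see \cite[Lemma~3.1]{Hi}) therefore gives $B\lesssim N^{-1/2}$ in \eqref{H2}. Thus $|\Lambda|\lesssim N^{-3/2}M_0$. By \eqref{H1} and \eqref{mean}, $|\Lambda|\lesssim N^{-5/4}M_\eta$, which suffices.

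\smallskip\noindent\underline{Case 2: $\sigma_1+\sigma_2=0$ and $N_3=1$.}

As $\nu\ne0$, this is the only remaining case. We claim that $|\Lambda|\lesssim N^{-1/4}M_\eta$. By \eqref{mean}, it suffices to prove
\begin{equation}\label{two}
|\Lambda|\lesssim N^{-1/3}M_0\qquad\text{and}\qquad|\Lambda|\lesssim N^CM_\eta .
\end{equation}
We shall cut $u_1$ and $u_2$ into $O(N^C)$ frequency pieces, each interacting with $O(1)$ pieces of the other. Bounds by $M_0$ then add up by the Cauchy--Schwarz inequality. Bounds by $M_\eta$ add up with a loss $N^C$.

\smallskip\noindent$\circ$ \textbf{The case $d=2$.} Cut $u_1,u_2$ into annuli of width $\frac1{16}$. If two annuli are neither equal nor adjacent, then $|\Phi|\gtrsim N$. In this case \eqref{H1}, and \eqref{H2} with $B\lesssim1$ from the $L^4$ Strichartz estimate, give \eqref{two}.

Otherwise $r_j=|\xi_j|$ satisfy $|r_1-r_2|\le\frac18$ and $r_3\ge\frac12$. In \eqref{heron} we have
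\[
D=\big(r_3^2-(r_1-r_2)^2\big)\big((r_1+r_2)^2-r_3^2\big).
\]
So $ND^{-1/2}$ has uniformly bounded derivatives in $(r_1,r_2,r_3)$ near the support. A Fourier series in these variables reduces $\Lambda$ to $N^{-1}\Lambda[1]$. By the Hausdorff--Young inequality,
\[
\Big\|\int e^{-it\sigma_j\lambda}g_j(t,\lambda)\,d\lambda\Big\|_{L^3_t}\lesssim N_j^{1/6}[u_j]_3,
\]
because $\lambda_j$ ranges over an interval of length $O(N_j)$. The pair thus contributes $O(N^{-2/3}M_1)$, and \eqref{two} follows.

\smallskip\noindent$\circ$ \textbf{The case $d=3$.} Cut $u_1,u_2$ into unit cubes. For each interacting pair, rotate so that the cube of $u_1$ is centred at $Re_1$, where $R\sim N$. Then
\[
\Phi=-2\sigma_1R\,\xi_3^{(1)}+O(1).
\]
Consider first the part of $u_3$ with $|\xi_3^{(1)}|\sim\lambda$, where $\lambda$ is dyadic and $C/N\le\lambda\lesssim1$. There $|\Phi|\sim\lambda N$. Cut $u_1,u_2$ further into slabs of width $\lambda$. By \eqref{slab}, we have $B\lesssim\lambda^{1/2}$ in \eqref{H2}. Summing in $\lambda$ gives $N^{-1/2}(\log N)M_0$. The second bound in \eqref{two} follows from \eqref{H1}.

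On the remaining part, $|\xi_3^{(1)}|\lesssim1/N$. Cut all three functions into boxes whose sides are a small constant times $N^{-1},1,1$. For an interacting triple of boxes, choose a point $(\xi_j^*)$ in it with $\sum\xi_j^*=0$, and write $\xi=\xi_j^*+(N^{-1}\zeta^{(1)},\zeta')$. This produces phases \eqref{phases} with $h=1/N$ and
\[
a_j=2\sigma_jx_j,\qquad x_j=\big(N^{-1}(\xi_j^*)^{(1)},(\xi_j^*)'\big)=O(1).
\]
We have $|x_1^{(1)}|\sim|x_3'|\sim1$ and $x_3^{(1)}=O(N^{-2})$. By \eqref{cross}, $b=4\theta\,x_3\times x_1$, so $|b'|\sim1$. The rescaling
$u_j=N^{-1/2}e^{ix\cdot\xi_j^*}U_j(t,x^{(1)}/N,x')$
preserves $L^2_x$ norms and contributes a factor $N^{-1/2}$ to the integral. By Lemma~\ref{local}(a) and \eqref{slab}, the triple contributes $O(N^{-1/2}M_\eta)$. This gives \eqref{two}, and Proposition~\ref{key} is proved.\qed

\section{Proof of the well-posedness}
Let $A$ denote $(u,v,w)$ or $(u,v,z)$. Write the integral equation as
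\[
A=A_0+\B(A,A),
\]
where $A_0$ is the free evolution of the data and $\B$ is the real bilinear Duhamel term.

For $0<T\le\infty$, let $\|A\|_{V^2}$ be the sum of the $V^2_\alpha$, $V^2_\beta$ and $V^2_\gamma$ norms of the three components on $[0,T]$, or on $[0,\infty)$ if $T=\infty$. For a positive nondecreasing weight $m$ on $2^\Z$ with $m(2N)\lesssim m(N)$, put
\[
\|A\|_m:=\Big(\sum_Nm(N)^2\|P_NA\|_{V^2}^2\Big)^{1/2}.
\]
Let $m_s(N)=\langle N\rangle^s$. We define $X_T^s$ as the Banach space of continuous $H^s$-valued functions, radial if $d=2$, with $\|A\|_{m_s}<\infty$.

\begin{proof}[\bf Proof of Theorem~\ref{T1}]
By duality in $\ell^2L^2$, the $V^2$ norm of a Duhamel integral is controlled by testing the forcing term against step solutions $\varphi$ with $[\varphi]_2\le1$. These can be taken radial if $d=2$. In each of the three equations, after conjugation and integration by parts, we obtain the integral in \eqref{keyest} with the derivative on the third factor.

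H\"older's and Bernstein's inequalities also bound the left side of \eqref{keyest} by $TN_{\max}N_{\min}^{1+s_c}\prod_j\|u_j\|_{V^2}$. Take a geometric mean of the two bounds, with a small power $\eta$ on this one. We obtain
\[
\|P_N\B(A,A')\|_{V^2}\lesssim\sum_{N',N''}\omega_T(N_{\min})\Big(\frac{N_{\min}}{N_{\max}}\Big)^{\e/2}\|P_{N'}A\|_{V^2}\|P_{N''}A'\|_{V^2},
\]
where
\[
\omega_T(N):=N^{s_c}\min(1,TN^2)^\eta .
\]
The minimum and maximum are taken over $N,N',N''$, and the two largest of these are comparable. For $N'\lesssim N''\sim N$, and symmetrically, we sum over the low frequency. For $N\ll N'\sim N''$ we use $m(N)\omega_T(N)\le m(N')\omega_T(N'')$ and Schur's test. This gives, uniformly in $T$,
\begin{equation}\label{tame}
\|\B(A,A')\|_m\lesssim\|A\|_m\|A'\|_{\omega_T}+\|A\|_{\omega_T}\|A'\|_m ,\qquad m\in\{m_s,\omega_T\}.
\end{equation}

Since $s\ge s_c$, the norm $\|\cdot\|_{\omega_T}+\lambda\|\cdot\|_{m_s}$ is an equivalent norm on $X_T^s$ for each $\lambda>0$. By \eqref{tame}, $\B$ is bounded for this norm, uniformly in $\lambda$ and $T$. Suppose that $\|A_0\|_{\omega_T}$ is below a fixed small constant. Choosing $\lambda$ small, we get a solution by the contraction principle, and it is analytic in the data.

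By dominated convergence, $\|A_0\|_{\omega_T}\to0$ as $T\to0$. If $s>s_c$, this convergence is uniform on bounded sets of $H^s$. This proves local existence. Any two solutions in $X_T^s$ also have small $\omega_{T'}$ norms for small $T'$, so they agree on $[0,T']$ by \eqref{tame}. Repeating this argument gives uniqueness on $[0,T]$.

For $T=\infty$, the norm $\|A_0\|_{\omega_\infty}$ is comparable to the $\dot H^{s_c}$ norm of the data. This gives global existence in (iii). A function of bounded $2$-variation has a limit at infinity. So each $P_NA$ scatters in $L^2$, and $\|A\|_{m_s}<\infty$ implies scattering in $H^s$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{T2}]
We use the local smoothing method of Kenig, Ponce and Vega \cite{KPV93}. For radial $u$ on $\R^3$, let $U(t,r)=ru(t,|r|)$, $r\in\R$. Up to a constant, this identifies $L^2_{\rm rad}(\R^3)$ with the odd functions in $L^2(\R)$. It turns functions of $|\nabla|$ into the same functions of $|\p_r|$. All norms in $r$ below refer to the measure $dr$. At frequency $\sim N$ put
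\[
\|u\|_{S_N}:=\|U\|_{L^\infty_tL^2_r}+N^{1/2}\|U\|_{L^\infty_rL^2_t}+N^{-1/4}\|U\|_{L^4_rL^\infty_t}.
\]
Let $\mathcal IF=\int_0^te^{i(t-t')\sigma\Delta}F\,dt'$. The one-dimensional smoothing and maximal function estimates \cite{KPV91,KPV93}, and their retarded versions \cite{KPV93,MR}, state that
\begin{equation}\label{lin}
\|e^{it\sigma\Delta}P_Nf\|_{S_N}\lesssim\|P_Nf\|_2,\qquad
\|\mathcal IP_NF\|_{S_N}\lesssim N^{-1/2}\|rF\|_{L^1_rL^2_t}.
\end{equation}
Use Bernstein's inequality in $\R^3$ for $|r|\le1/N$, and H\"older's inequality for $|r|>1/N$. At frequency $N$ this gives
\begin{equation}\label{max}
\|u\|_{L^1_rL^\infty_t}\lesssim N^{1/2}\big(\|U\|_{L^\infty_tL^2_r}+N^{-1/4}\|U\|_{L^4_rL^\infty_t}\big).
\end{equation}

We need one more retarded estimate. Let $U^p_\sigma$ be the atomic space generated by the step solutions with $[u]_p\le1$. By \cite[Section~2]{HHK}, $V^2_\sigma\subset U^4_\sigma$, and the $U^2_\sigma$ norm of $\mathcal IF$ is controlled by testing $F$ against $V^2_\sigma$. Applying \eqref{lin} to atoms, we see that the $S_N$ norm is bounded by the $U^2_\sigma$ norm. Likewise, the right side of \eqref{max} is $\lesssim N^{1/2}\|u\|_{U^4_\sigma}$. Therefore
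\begin{equation}\label{lin2}
\|\mathcal IP_NF\|_{S_N}\lesssim\|\mathcal IP_NF\|_{U^2_\sigma}\lesssim N^{1/2}\|r^2F\|_{L^\infty_rL^1_t}.
\end{equation}

Let $f,g$ have frequencies $N'\le N''$ and unit norms in $S_{N'}$, $S_{N''}$. Then
\[
\|rfg\|_{L^1_rL^2_t}\lesssim(N'/N'')^{1/2},\qquad\|r^2fg\|_{L^\infty_rL^1_t}\lesssim(N'N'')^{-1/2}.
\]
We use the first bound with \eqref{lin} if $N\sim N''$, and the second with \eqref{lin2} if $N\ll N'\sim N''$. The derivative in the nonlinearity costs at most $N''$. Hence, for any coefficients,
\[
\|P_N\B(A,A')\|_{S_N}\lesssim\sum_{N',N''}N_{\min}^{1/2}\|P_{N'}A\|_{S_{N'}}\|P_{N''}A'\|_{S_{N''}},
\]
where again the two largest frequencies are comparable.

For $s>\frac12$ we have $\sum_NN^{1/2}\langle N\rangle^{-s}<\infty$. It follows that $\B$ is bounded for the norm $(\sum_N\langle N\rangle^{2s}\|P_NA\|_{S_N}^2)^{1/2}$ on $[0,\infty)$. For small data, the contraction principle gives a global solution, unique in a small ball of this space and analytic in the data.

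Finally, each dyadic Duhamel term scatters. For the terms estimated by \eqref{lin}, this holds because $\|rF\|_{L^1_rL^2_t([T,\infty))}\to0$ as $T\to\infty$. The other terms lie in $U^2_\sigma$. The bounds above allow us to sum the limits in $H^s$.
\end{proof}

\section{The lack of twice differentiability of the flow map}
For radial Schwartz functions $f_j$ put
\[
\Gamma_t:=\int_0^t\!\!\int_{\R^d}(e^{it'\sigma_1\Delta}f_1)(e^{it'\sigma_2\Delta}f_2)(|\nabla|e^{it'\sigma_3\Delta}f_3)\,dx\,dt' .
\]
Suppose that the flow map is $C^2$ at the origin. Then the second Picard iterate for $z$ is a bounded bilinear map. By duality,
\begin{equation}\label{C2}
\sup_{0<t\le T}|\Gamma_t|\lesssim\|f_1\|_{H^s}\|f_2\|_{H^s}\|f_3\|_{H^{-s}} .
\end{equation}
Theorem~\ref{T3} therefore reduces to the following statement, whose second part is a radial analogue of Mizohata's condition \cite{Mi}.

\begin{prop}
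The estimate \eqref{C2} implies $s\ge s_c$. If $\nu=0$, it implies $d=3$ and $s>\frac12$.
\end{prop}
\begin{proof}
Fix a nonzero radial $\varphi\in C_c^\infty(\{1<|\xi|<2\})$ with $\varphi\ge0$. Define $F_N$ by $\widehat{F_N}(\xi)=N^{-d/2}\varphi(\xi/N)$. Take $f_1=f_2=f_3=F_N$ and $t=t_0N^{-2}$, with $t_0$ small and fixed. Then $|\Gamma_t|\sim N^{s_c}$, while the right side of \eqref{C2} is $\sim N^s$. Letting $N\to\infty$ gives $s\ge s_c$.

Now let $\nu=0$. Then $\sigma_j=-\gamma$ for some $j\in\{1,2\}$. Let $k$ be the other index. Take $f_j=f_3=F_N$ and $f_k=f$, where $\widehat f\in C_c^\infty(\R^d\setminus\{0\})$ is radial. The right side of \eqref{C2} is $\sim\|f\|_{H^s}$. Substituting $\xi_3=N\zeta$ and $t'=\tau/N$, we find
\[
\Gamma_T=c\int_0^{NT}\!\!\int\widehat f(\xi)e^{i\tau(\gamma-\sigma_k)|\xi|^2/N}
\int|\zeta|\varphi(\zeta)\varphi\Big(\zeta+\frac\xi N\Big)e^{2i\gamma\tau\zeta\cdot\xi}\,d\zeta\,d\xi\,d\tau .
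\]
On the support of $\widehat f$, the inner integral is $O(\langle\tau\rangle^{-2})$ uniformly in $N$. So we may let $N\to\infty$ by dominated convergence. For a unit vector $e$, evenness and Fourier inversion give
\[
\int_0^\infty\!\!\int|\zeta|\varphi(\zeta)^2e^{i\tau\zeta\cdot e}\,d\zeta\,d\tau=\pi\int_{e^\perp}|\zeta|\varphi(\zeta)^2\,d\zeta>0 .
\]
Hence $\Gamma_T\to c'\int\widehat f(\xi)|\xi|^{-1}\,d\xi$ with $c'\ne0$. By \eqref{C2}, this functional is bounded on $H^s_{\rm rad}$. That means $|\xi|^{-1}\langle\xi\rangle^{-s}\in L^2(\R^d)$. For $d=2$ this fails at the origin, and for $d=3$ it requires $s>\frac12$.
\end{proof}

\end{document}
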